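\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\mmse{\operatorname{mmse}}
\def\bX{\mathbf{X}}
\def\bS{\mathbf{S}}
\def\be{\mathbf{e}}
\def\eps{\epsilon}

\begin{document}

\begin{center}
{\Large\bf The exact asymptotic minimax risk of sparse PCA}

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the estimation of an eigenvector of a spiked covariance matrix from $n$ Gaussian observations in dimension $N$, when the eigenvectors lie in $l_q$ balls, $0<q<2$. Earlier work determines the minimax risk up to constant factors. We find the sharp constant, for any fixed number of spikes, whenever the eigenvector and those preceding it can be estimated consistently. For a single spike we also find the limiting risk when it does not vanish. If $N/n\to\infty$ and $\log N=o(n)$, this limit is explicit and gives the exact threshold for nontrivial estimation. Finally, we show that a dense eigenvector with a larger eigenvalue adds a new term, $N/n^2$, to the minimax rate.
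\end{abstract}

\section{Introduction}

Principal components analysis (PCA) estimates the leading eigenvectors of a population covariance matrix by those of the sample covariance matrix. When the dimension $N$ is comparable to the sample size $n$, these estimates are inconsistent \citep{Paul07}. Consistency can be restored if the population eigenvectors are sparse \citep{JL09}. This leads to two questions: {\em i) what exactly is the smallest attainable error under a sparsity constraint? and ii) at what point does the constraint become too weak to be of any use?}

The order of magnitude of the error has been studied in detail. \citet{BJNP13} considered the spiked model with each eigenvector in its own $l_q$ ball. They proved minimax lower bounds in three regimes, called dense, sparse and ultra-sparse, and asked for the correct rate in the middle one. Matching bounds in the ultra-sparse regime were given by \citet{Ma13} and \citet{VL12,VL13}. For a principal subspace whose row norms lie in a weak $l_q$ ball, \citet{CMW13} found the rate in the intermediate regime as well, and \citet{CLM21} treated more general constraints. In all these results the upper and lower bounds differ by constant factors. Hence they do not determine the risk when it is of order one.

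Exact results have come from a Bayesian literature, in which the coordinates of the eigenvector are drawn independently from a given law. \citet{Miolane17} found the limiting Bayes risk for a fixed law and $N\asymp n$, and \citet{ZSF22} studied empirical Bayes procedures in that setting. \citet{BM19b} obtained the mutual information for $N\asymp n$ and a fraction $n^{-\beta}$, $\beta<1/3$, of nonzero coordinates. \citet{MW22} allowed $N/n\to\infty$ with a fixed law. For sparse vectors whose nonzero entries have equal size, the error in related models jumps from trivial to zero at a threshold \citep{BM19b,NZ20}. These results concern particular priors. We are not aware of an earlier determination of the minimax constant, or of a nonzero limit of the minimax risk, under a binding $l_q$ constraint.

This paper makes three contributions, all in the framework of \citet{BJNP13}. First, we replace their lower bounds by an asymptotic equality which holds in all three regimes. Second, for a single spike we determine the risk beyond the range of consistency, with no restriction on the growth of $N$. The only exceptions are countably many parameter values in two boundary cases. Third, we show that with several spikes the rate for one eigenvector need not be determined by its own sparsity. Table \ref{T:summary} lists the main single spike results, in notation introduced below.

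Section \ref{sec:model} describes the model, and Section \ref{sec:risk} gives the results on the minimax risk. Section \ref{sec:profile} gives the optimal risk for an arbitrary configuration of coordinates. The estimators are presented in Section \ref{sec:schemes}, and Section \ref{sec:summary} discusses what remains open. All proofs are in the Appendix.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|l|}
\hline
{\bf Regime} & {\bf Minimax risk, up to a factor $1+o(1)$}\\ \hline
$\delta_1\to0$, $\eta_1\to\infty$ & $N\tau_1^2$\\ \hline
$\delta_1\to0$, $\eta_1\to\eta\in(0,\infty)$ & $\beta_q(\eta)N\tau_1^2$\\ \hline
$\delta_1\to0$, $\eta_1\to0$ & $\bar C_1^q(2\tau_1^2\log\eta_1^{-q})^{1-q/2}$\\ \hline
$0<\kappa<\kappa_*$ & $2(1-\sqrt s)$, where $\int_s^1g(r)^{1-q/2}dr=\kappa$\\ \hline
$\kappa\ge\kappa_*$ & $2$\\ \hline
\end{tabular}
\caption{The single spike case. In the last two rows, $N/n\to\infty$ and $\log N=o(n)$.}\label{T:summary}
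\end{center}
\end{table}

\section{Problem setup}\label{sec:model}

We observe an $N\times n$ matrix $\bX=[X_1:\ldots:X_n]$ with independent $N(0,\Sigma)$ columns, where $\Sigma=I+\sum_{\mu=1}^M\lambda_\mu\theta_\mu\theta_\mu^T$ and the $\theta_\mu$ are orthonormal. Equivalently,
\begin{equation}\label{eq:model}
\bX=\sum_{\mu=1}^M\sqrt{\lambda_\mu}\,\theta_\mu v_\mu^T+\mathbf Z,
\end{equation}
where all entries of the $v_\mu\in\mathbb R^n$ and of $\mathbf Z$ are independent standard normal variables.

We write $\|x\|_{(k)}$ for the $l_2$ norm of the $k$ entries of $x$ that are largest in absolute value, so that $\|x\|_{(k)}=\|x\|$ if $k\ge N$. A vector is $k$-sparse if it has at most $k$ nonzero entries. The projection onto a subspace $W$ is $P_W$, and $P_W^\perp=I-P_W$. The Kullback--Leibler divergence is $K(\cdot,\cdot)$ and mutual information is $I(\cdot\,;\cdot)$.

\subsection{Loss function and $l_q$ constraint}

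For unit vectors let $L(a,b)=2(1-|\langle a,b\rangle|)$. Let $\Theta_q(C)$ be the set of unit vectors $a\in\mathbb R^N$ with $\sum_j|a_j|^q\le C^q$. The minimax risk is
\[
R_\nu^*=\inf_{\widehat\theta_\nu}\sup\ \E L(\widehat\theta_\nu,\theta_\nu),
\]
where the supremum is over orthonormal systems with $\theta_\mu\in\Theta_q(C_\mu)$ for every $\mu$. We allow randomized estimators, although the results do not depend on this (see Section \ref{subsec:bayes}). Put
\[
p=1-q/2,\qquad \bar C_\nu^q=C_\nu^q-1,\qquad h(\lambda)=\frac{\lambda^2}{1+\lambda},\qquad \tau_\nu^2=\frac1{nh(\lambda_\nu)}.
\]
The constraint on $\theta_\mu$ is void when $C_\mu^q\ge N^p$. Our basic assumption is the following.
\begin{itemize}
\item[{\bf BA}] The quantities $q\in(0,2)$, $M$ and $\lambda_1>\ldots>\lambda_M>0$ are fixed and known, and $N=N(n)\to\infty$. The radii may depend on $n$, and $C_\mu\ge C_0$ for a fixed $C_0>1$.
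\end{itemize}

\subsection{A scalar estimation problem}

For a law $\pi$ on $\mathbb R$, let $\mmse(\pi,\gamma)$ be the Bayes squared error for estimating $b\sim\pi$ from $\sqrt\gamma\,b+z$, where $z\sim N(0,1)$. The minimax Bayes risk of \citet{DJ94a} is
\[
\beta_q(\eta)=\sup\Big\{\mmse(\pi,1):\int|b|^qd\pi\le\eta^q\Big\}.
\]
It is continuous and nondecreasing, and
\begin{equation}\label{eq:beta}
\beta_q(\eta)\to1\quad(\eta\to\infty),\qquad \beta_q(\eta)\sim\eta^q(2\log\eta^{-q})^p\quad(\eta\to0).
\end{equation}
We define the normalized radius and the corresponding risk by
\[
\eta_\nu^q=\frac{\bar C_\nu^q}{N\tau_\nu^q},\qquad \delta_\nu=N\tau_\nu^2\beta_q(\eta_\nu).
\]
Up to a constant, $\eta_\nu^q$ is the ratio of the effective dimension of \citet{BJNP13} to $N$.

\section{The minimax risk}\label{sec:risk}

We begin with the range in which the risk tends to zero.

\begin{theorem}\label{th:sharp}
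Assume that {\bf BA} holds and that $\delta_\nu\to0$. Suppose that either (i) $\delta_\mu\to0$ for all $\mu<\nu$, or (ii) $N/n^2=o(\delta_\nu)$. Then
\[
R_\nu^*=\delta_\nu(1+o(1)).
\]
In particular, if $\eta_\nu\to0$, then
\[
R_\nu^*\sim\bar C_\nu^q\left(\frac{2\log(N\tau_\nu^q/\bar C_\nu^q)}{nh(\lambda_\nu)}\right)^{1-q/2}.
\]
\end{theorem}

Condition (i) is void for $\nu=1$ and is automatic when the radii are equal. No sparsity is required of $\theta_{\nu+1},\ldots,\theta_M$. The theorem shows that in the intermediate regime, the lower bound of order $\bar C_\nu^q\tau_\nu^{2-q}$ of \citet{BJNP13} has the right order only if $\eta_\nu$ stays away from zero.

Some condition on the stronger spikes is needed, even for the rate.

\begin{theorem}\label{th:nuisance}
Assume that {\bf BA} holds and that $\delta_\nu\to0$. Whatever the other radii,
\[
R_\nu^*=O\big(\delta_\nu+\min\{1,N/n^2\}\big).
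\]
If $C_\mu^q\ge N^p$ for some $\mu<\nu$, then $R_\nu^*\asymp\delta_\nu+\min\{1,N/n^2\}$.
\end{theorem}

For example, let $C_2$ be fixed, $\theta_1$ unrestricted and $N=n^2$. Then $\theta_2$ cannot be estimated consistently, although $\delta_2\asymp(\log n/n)^p$. The reason is that $\theta_1$ may consist of a sparse part of squared length $\lambda_2/\lambda_1$ and a diffuse remainder. The sparse part then has the same variance as $\theta_2$, and only the remainder distinguishes the two.

We now take $M=1$, drop the subscripts on $\lambda_1$ and $C_1$, and turn to the range in which the risk does not vanish. Define
\begin{gather*}
g(r)=\frac{\lambda^2r}{1+\lambda r},\qquad G(r)=\int_0^rg=\lambda r-\log(1+\lambda r),\\
\varrho(s)=2(1-\sqrt s),\qquad \ell=\log(N/n),\qquad \kappa_*=\int_0^1g(r)^pdr.
\end{gather*}
For $\kappa<\kappa_*$ let $s_\kappa$ be the solution of
\begin{equation}\label{eq:skappa}
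\int_{s_\kappa}^1\Big(\frac{\lambda^2r}{1+\lambda r}\Big)^{1-q/2}dr=\kappa,
\end{equation}
and for $\kappa\ge\kappa_*$ let $s_\kappa=0$.

\begin{theorem}\label{th:critical}
Assume that {\bf BA} holds with $M=1$, that $N/n\to\infty$, and that
\[
\bar C^q(2\ell/n)^{1-q/2}\to\kappa\in(0,\infty].
\]
If $\kappa<\infty$, assume also that $\log N=o(n)$. Then $R_1^*\to2(1-\sqrt{s_\kappa})$.
\end{theorem}

Thus a nonvanishing correlation with the eigenvector can be guaranteed if and only if $\kappa<\kappa_*$. For $q=1$ the threshold is $\kappa_*=\sqrt{1+\lambda}-\lambda^{-1/2}\sinh^{-1}\sqrt\lambda$. The limiting risk is continuous in $\kappa$. As $\kappa\to0$ it is asymptotic to $\kappa/h(\lambda)^p$, in agreement with Theorem \ref{th:sharp}.

A heuristic argument explains (\ref{eq:skappa}). Once a part of the eigenvector of squared length $r$ has been found, the other coordinates are seen in noise of variance $1/(ng(r))$. Those with squared size below $2\ell/(ng(r))$ stay hidden. A least favorable vector puts squared length $s_\kappa$ on one coordinate and keeps every later coordinate just below the current threshold. Hiding an amount $dr$ of squared length in this way uses $(ng(r)/2\ell)^pdr$ of the $l_q$ budget. The least favorable vector therefore has a continuum of coordinate sizes.

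\section{Risk at a given configuration of coordinates}\label{sec:profile}

Theorem \ref{th:critical} follows from a result that makes no reference to $l_q$ balls. For $\vartheta\in\mathbb R^N$, let $\mathcal O(\vartheta)$ be its orbit under permutations and sign changes of the coordinates. Let $\pi_\vartheta$ be the law of one coordinate of a uniformly chosen point of the orbit. We say that a sequence of unit vectors $\vartheta=\vartheta^{(n)}$ has {\em profile} $Q$ if
\[
1-N\mmse(\pi_\vartheta,nx)\to Q(x)\quad\text{for almost every }x>0,
\]
where $Q:(0,\infty)\to[0,1]$ is nondecreasing. By Helly's theorem, every sequence has a subsequence with a profile. Let $\Gamma(r)=\inf\{x>0:Q(x)\ge r\}$, with $\inf\emptyset=\infty$. For $\alpha>0$, let $s(Q,\alpha)$ be the largest maximizer of the upper semicontinuous function
\begin{equation}\label{eq:potential}
s\mapsto\int_0^s\big(\alpha g(r)-\Gamma(r)\big)dr,\qquad 0\le s\le1.
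\end{equation}
Since $G$ is increasing, $s(Q,\alpha)$ is nondecreasing in $\alpha$.

\begin{theorem}\label{th:profile}
Let $M=1$, let $\lambda$ be fixed, and let $N=N(n)$ be arbitrary.
\begin{itemize}
\item[(a)] If $\vartheta$ has profile $Q$, then every sequence of estimators satisfies
\[
\liminf\max_{\theta\in\mathcal O(\vartheta)}\E_\theta L(\widehat\theta,\theta)\ge\varrho(s(Q,1)).
\]
\item[(b)] For each $\alpha\in(0,1)$ there is an estimator $\widehat\theta_\alpha$, depending only on $n,N,\lambda$ and $\alpha$, such that for every $Q$ and every sequence $\vartheta$ with profile $Q$,
\[
\limsup\E_\vartheta L(\widehat\theta_\alpha,\vartheta)\le\varrho(s(Q,\alpha)).
\]
\end{itemize}
\end{theorem}

The theorem can be applied to any parameter set that is invariant under signed permutations. For $l_q$ balls it also handles the two boundary cases left out so far.

\begin{theorem}\label{th:boundary}
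Assume that {\bf BA} holds with $M=1$, and let $0<c<\infty$. Consider either of the following settings.
\begin{itemize}
\item[(a)] $N/n\to c$ and $\min\{1,C^q/N^p\}\to b_0>0$. Let $\mathcal Q$ consist of the functions $Q(x)=1-\mmse(\pi,x)$, where $\pi$ is symmetric, $\int b^2d\pi\le1$ and $\int|b|^qd\pi\le b_0$.
\item[(b)] $2n^{-1}\log N\to c$ and $C\to C_\infty<\infty$. Let $\mathcal Q$ consist of the functions $Q(x)=\sum_jw_j\mathbf 1\{xw_j\ge1\}$, where $w_1\ge w_2\ge\ldots\ge0$, $\sum w_j=1$ and $\sum w_j^{q/2}\le C_\infty^q$.
\end{itemize}
Define the nonincreasing function $s_*(c')=\inf_{Q\in\mathcal Q}s(Q,1/c')$. Then
\[
\varrho(s_*(c))\le\liminf R_1^*\le\limsup R_1^*\le\varrho(s_*(c+)).
\]
In particular, $R_1^*\to\varrho(s_*(c))$ for all but countably many $c$.
\end{theorem}

\begin{remark}
In (a), suppose that $b_0\ge\E|z|^q$. The standard normal law is then admissible and maximizes the Bayes error. It gives $\Gamma(r)=r/(1-r)$, so that $s_*(c)=(1-c/\lambda^2)_+/(1+c/\lambda)$. This is the limiting squared cosine of ordinary PCA \citep{Paul07}.
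\end{remark}

\begin{remark}
For $M=1$, every sequence satisfying {\bf BA} has a subsequence covered by Theorem \ref{th:sharp}, \ref{th:critical} or \ref{th:boundary}. Indeed, (\ref{eq:beta}) gives $\delta_1\to0$ if $N/n\to0$, if $N\asymp n$ and $b_0=0$, or if $N/n\to\infty$ and $\kappa=0$. If $N/n\to\infty$ and $\kappa<\infty$, then $\log N=O(n)$ because $C\ge C_0$.
\end{remark}

\section{Two estimation schemes}\label{sec:schemes}

\subsection{A three stage scheme}\label{subsec:three}

This scheme gives the upper bounds in Theorems \ref{th:sharp} and \ref{th:nuisance}. Its last stage regresses the data on the scores of a preliminary estimate $u$, an idea used by \citet{BJNP13} and \citet{CMW13}. For the sharp constant, the error of $u$ along the other eigenvectors must be of smaller order than the final error. The first two stages achieve this without estimating all of those eigenvectors.

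The scheme has a linear version, with $\sigma^2=1/n$, and a quadratic version, with $\sigma^2=1/n+N/n^2$. The integers $k,k_1,k_2$, the sequence $\zeta\to0$ and the function $f$ are specified in Section \ref{subsec:upper}. Fix $\eps\in(0,1/6)$. Split the sample into three batches of size $\lfloor\eps n\rfloor$ and a remainder $\bX_4$ of size $n'$. Let $\bS_1,\bS_2,\bS_3$ be the uncentered sample covariance matrices of the batches, and put $\widehat D_i=\bS_i-(1+\lambda_\nu)I$.

\begin{itemize}
\item[{\bf Stage 1}]
\item[$1^o$] Choose a set $J$ of at most $Mk_2$ coordinates, and a subspace $W$ of dimension at most $M$ supported on $J$, to minimize $\sup x^T(\bS_1-I)x$. The supremum is over $x\perp W$ with $\|x\|\le1$ and at most $k_1$ nonzero entries outside $J$.
\item[{\bf Stage 2}]
\item[$2^o$] Cover the unit ball of $W$ by $O(\sigma^{-M})$ closed balls of diameter $\sigma$. For each ball, minimize $\|\widehat D_1u\|_{(2k)}$ over the $k$-sparse unit vectors $u$ with $P_Wu$ in that ball, if there are any. Keep one minimizer per ball, and call the resulting list $\mathcal U$.
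\item[$3^o$] Put $\widehat T=P_W\widehat D_2$ in the linear version and $\widehat T=P_W\widehat D_3\widehat D_2$ in the quadratic version. Choose $\widehat u\in\mathcal U$ to minimize
\[
\Psi(u)=\|\widehat Tu\|+\sqrt\zeta\,\|\widehat D_1u\|_{(2k)}.
\]
\item[{\bf Stage 3}]
\item[$4^o$] With $w=\bX_4^T\widehat u$ and $\tau'=(n'h(\lambda_\nu))^{-1/2}$, form $y=\tau'\bX_4w/\|w\|-\widehat u/\lambda_\nu$.
\item[$5^o$] Let $\widetilde\theta=\tau'f(y/\tau')$, with $f$ applied to each coordinate. Return $\widehat\theta_\nu=\widetilde\theta/\|\widetilde\theta\|$, or any unit vector if $\widetilde\theta=0$.
\end{itemize}

\subsection{A Bayes scheme}\label{subsec:bayes}

This scheme gives the estimator of Theorem \ref{th:profile}(b). For a unit vector $\vartheta$, define $\vartheta'$ by setting to zero the coordinates of magnitude less than $1/n$, and rounding the other magnitudes down to the grid $\{e^{-i/\sqrt n}:i=0,1,\ldots\}$. Let $\mathcal N$ be the finite collection of orbits $\mathcal O(\vartheta')$ so obtained. The prior $\widehat\Pi$ picks an orbit uniformly from $\mathcal N$ and then a point $\theta$ uniformly from that orbit. We use it with the model $N(0,I+\lambda\theta\theta^T)$, where now $\|\theta\|\le1$.
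\begin{itemize}
\item[$1^o$] Draw $t$ uniformly from $\{\lceil\alpha n\rceil,\ldots,n-2\}$.
\item[$2^o$] Let $\widehat\theta_\alpha$ be a uniformly chosen unit vector in the leading eigenspace of $\widehat A_t=\E_{\widehat\Pi}[\theta\theta^T\mid X_1,\ldots,X_t]$.
\end{itemize}
The ratio of the first coordinates of $X_{n-1}$ and $X_n$ has a standard Cauchy law. It can supply the randomness, so the estimator may be taken to be a function of the data.

\section{Summary and Discussion}\label{sec:summary}

Under the conditions of Theorem \ref{th:sharp}, sparse PCA has the risk of a Gaussian sequence problem with noise level $\tau_\nu$ and radius $\bar C_\nu$. When the risk does not vanish, the effective noise level depends on how much of the eigenvector can be found. The potential (\ref{eq:potential}) accounts for this dependence exactly.

Several questions are not answered here. For $M>1$ we have not found the limit of a nonvanishing risk. In Theorem \ref{th:nuisance} we have only the order of the term $N/n^2$, and the matching lower bound assumes an unrestricted eigenvector. Theorem \ref{th:boundary} leaves a gap at any jump of $s_*$. Finally, both schemes involve a search or a sum over exponentially many vectors. The reduction of \citet{BR13} suggests that polynomial time procedures cannot attain even the rates throughout our range.

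\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\section{Proofs}\label{sec:proofs}

The letter $B$ denotes constants that depend only on $q,M,C_0$ and the $\lambda_\mu$. Terms $O(\cdot)$ and $o(\cdot)$ may also depend on fixed auxiliary quantities such as $\eps$, but are uniform over the parameter space. It suffices to argue along subsequences, so we assume that every $\eta_\mu$ converges in $[0,\infty]$. Lemmas that are not proved in this section are proved in Section \ref{sec:lemmas}.

We write $\mmse(\xi\mid U)=\E\|\xi-\E[\xi|U]\|^2$. If $Y_\gamma=\sqrt\gamma\,\xi+z$, with $z$ standard normal and independent of $(\xi,U)$, and $\E\|\xi\|^2<\infty$, the identity of \citet{GSV05} states that
\begin{equation}\label{eq:immse}
\frac d{d\gamma}I(\xi;Y_\gamma\mid U)=\frac12\mmse(\xi\mid U,Y_\gamma).
\end{equation}
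The right side is nonincreasing in $\gamma$.

\subsection{Lower bounds in Theorems \ref{th:sharp} and \ref{th:nuisance}}

In this subsection and the next, we drop the subscript $\nu$ from $\lambda,\tau,\eta,\delta$ and $C$.

\subsubsection*{Properties of the scalar problem}

The first lemma collects facts that are essentially due to \citet{DJ94a} and, for part (a), to \citet{WV12}.

\begin{lemma}\label{lem:scalar}
\begin{itemize}
\item[(a)] If $\pi_n\to\pi$ weakly and $\gamma_n\to\gamma>0$, then $\mmse(\pi_n,\gamma_n)\to\mmse(\pi,\gamma)$.
\item[(b)] $\beta_q(\eta)$ is nondecreasing, $\beta_q(\eta)/\eta^q$ is nonincreasing, and (\ref{eq:beta}) holds.
\end{itemize}
Now let $\eta=\eta(n)$ converge in $[0,\infty]$, and fix $\eps_0>0$. For large $n$ the following hold.
\begin{itemize}
\item[(c)] There are functions $f=f_n$, with a common Lipschitz constant $\Lambda$, whose risk $r_f(b)=\E(f(b+z)-b)^2$ satisfies $\sup_br_f(b)=O(1+\log_+\eta^{-q})$ and
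\[
\int r_f\,d\pi\le(1+\eps_0)\beta_q(\eta)\quad\text{whenever}\quad\int|b|^qd\pi\le\eta^q.
\]
\item[(d)] There are $\eps>0$ and laws $\pi_n$ with $\int|b|^qd\pi_n\le(1-\eps)\eta^q$, $\int b^2d\pi_n=O(\beta_q(\eta))$ and
\[
\mmse(\pi_n,(1+\eps)^2)\ge(1-\eps_0)\beta_q(\eta).
\]
If $\lim\eta>0$, then $\pi_n$ is a fixed law with bounded support. Otherwise it is supported on zero and one other point, which has mass of order $\eta^q(\log\eta^{-q})^{-q/2}$.
\end{itemize}
\end{lemma}

Let $H(k)=k\log(eN/k)$ for $k\le N$, and $H(k)=N$ for $k>N$. This function is nondecreasing, and $H(ak)\le aH(k)$ for $a\ge1$.

\begin{lemma}\label{lem:approx}
Suppose that $\delta\to0$. Put $k_0=N$ if $\lim\eta>0$, and $k_0=N\eta^q(\log\eta^{-q})^{-q/2}$ otherwise. Then $k_0\to\infty$ and $n\delta\asymp k_0(1+\log_+\eta^{-q})$. For every $\eps>0$ there are integers $k$ with $H(k)=O(n\delta)$ such that $1-\|\theta\|_{(k)}^2\le\eps\delta$ for all $\theta\in\Theta_q(C)$.
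\end{lemma}

\subsubsection*{Lower bound in Theorem \ref{th:sharp}}

We show that $R_\nu^*\ge\delta(1-o(1))$ whenever $\delta\to0$. Conditions (i) and (ii) are not used.

Take $\eps$ and $\pi_n$ from Lemma \ref{lem:scalar}(d), and put $\gamma=(1+\eps)/\tau^2$ and $\gamma'=(1+\eps)\gamma$. Let $\xi/\tau\in\mathbb R^{N-M}$ have independent coordinates with law $\pi_n$. Put $r^2=2\E\|\xi\|^2=O(\delta)$ and
\[
\Omega=\{\|\xi\|_q^q\le\bar C^q,\ \|\xi\|\le r\}.
\]
Since $k_0\to\infty$, the ratios of $\|\xi\|_q^q$ and $\|\xi\|^2$ to their means tend to one in $L^2$. Hence $\E[(r^2+\|\xi\|^2);\Omega^c]=o(\delta)$. From now on we give $\xi$ its conditional law given $\Omega$. The Bayes rule for this law has norm at most $r$. Using that rule under the unconditioned law shows that
\begin{equation}\label{eq:conditioned}
\mmse(\xi\mid Y_{\gamma'})\ge(1-\eps_0-o(1))\delta.
\end{equation}

Let $\theta_\mu=\be_\mu$, the standard basis vector, for $\mu\ne\nu$. Let $\theta_\nu=a\be_\nu+\xi$, where $a=\sqrt{1-\|\xi\|^2}$ and $\xi$ occupies the last $N-M$ coordinates. This system lies in the parameter space. Given an estimator $\widehat\theta$, choose its sign so that its $\nu$-th coordinate is nonnegative. Let $\widehat\xi$ be the projection of its last $N-M$ coordinates onto the ball of radius $r$. If $\langle\widehat\theta,\theta_\nu\rangle\ge0$, then $L\ge\|\widehat\xi-\xi\|^2$. Otherwise $L\ge2-2r\ge4r^2$ for large $n$, and the same inequality holds. Therefore $R_\nu^*\ge\mmse(\xi\mid\bX)$.

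Let $w\in\mathbb R^n$ be row $\nu$ of $\bX$, and let $\bX'$ consist of the last $N-M$ rows. The other rows are independent of $(\xi,w,\bX')$ and can be discarded. Let the columns of $O_w$ be an orthonormal basis of $w^\perp$. By (\ref{eq:model}),
\[
\bX'w/\|w\|=c\,\xi+z,\qquad c=\sqrt\lambda\,\langle v_\nu,w\rangle/\|w\|,
\]
where $z$ is standard normal and independent of $(\xi,U)$, with $U=(w,c,\bX'O_w)$. We reveal $U$ to the statistician.

Put $\lambda'=\lambda/(1+\lambda a^2)$. Given $\xi$, we have $w\sim N(0,(1+\lambda a^2)I_n)$. Given also $w$, the variable $c$ is $N(\lambda'a\|w\|,\lambda')$, the $n-1$ columns of $\bX'O_w$ are $N(0,I+\lambda'\xi\xi^T)$, and all of these are independent. Since $1-a\le\|\xi\|^2$, each of the three components of $U$ contributes at most $Bn\|\xi\|^4$ to the divergence from the law of $U$ at $\xi=0$. Thus
\[
I(\xi;U)\le Bnr^4=o(n\delta).
\]
Moreover, $c^2\tau^2\to1$ in probability. Conditioning on $U$ and using monotonicity in the signal-to-noise ratio, we get
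\[
\mmse(\xi\mid\bX)\ge\mmse(\xi\mid U,Y_\gamma)-r^2\P(c^2>\gamma)=\mmse(\xi\mid U,Y_\gamma)-o(\delta).
\]
Finally, $U$ and $Y_\gamma$ are independent given $\xi$, so (\ref{eq:immse}) yields
\begin{align*}
\tfrac12\eps\gamma\,\mmse(\xi\mid U,Y_\gamma)&\ge I(\xi;U,Y_{\gamma'})-I(\xi;U,Y_\gamma)\\
&\ge I(\xi;Y_{\gamma'})-I(\xi;Y_\gamma)-I(\xi;U)\\
&\ge\tfrac12\eps\gamma\,\mmse(\xi\mid Y_{\gamma'})-o(n\delta).
\end{align*}
Since $\gamma\asymp n$ and $\eps_0$ is arbitrary, the bound follows from (\ref{eq:conditioned}).

\subsubsection*{Lower bound in Theorem \ref{th:nuisance}}

The term $\delta$ has just been obtained. Since $n\delta\to\infty$, we may assume that $N\ge n$. Let $a^2=\lambda_\nu/\lambda_\mu$ and $u_\phi=\be_\mu\cos\phi+\be_\nu\sin\phi$. Put
\[
\theta_\nu=-\be_\mu\sin\phi+\be_\nu\cos\phi,\qquad\theta_\mu=au_\phi+\sqrt{1-a^2}\,\xi,
\]
where $\xi$ is uniform on $\{\pm(N-M)^{-1/2}\}^{N-M}$ and occupies the last $N-M$ coordinates. The other eigenvectors are the remaining basis vectors among $\be_1,\ldots,\be_M$. This system lies in the parameter space when $0\le\phi\le\bar C_\nu$.

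Rows $\mu$ and $\nu$ of $\bX$ form a matrix $\bX_0$ with independent $N(0,1+\lambda_\nu)$ entries, whatever the value of $\phi$. Viewing $u_\phi$ as a vector in $\mathbb R^2$, we can write
\[
v_\mu=\frac{\sqrt{\lambda_\nu}}{1+\lambda_\nu}\bX_0^Tu_\phi+\frac{\widetilde v}{\sqrt{1+\lambda_\nu}},
\]
with $\widetilde v\sim N(0,I_n)$ independent of $\bX_0$. Given $(\bX_0,\widetilde v)$, the last $N-M$ rows are independent with law $F_{x_\phi}$, where
\[
F_x=\tfrac12N(x,I_n)+\tfrac12N(-x,I_n),\qquad x_\phi=\Big(\frac{\lambda_\mu-\lambda_\nu}{N-M}\Big)^{1/2}v_\mu.
\]
With probability tending to one, $\|x_0\|^2+\|x_\phi\|^2\le Bn/N$ and $\|x_\phi-x_0\|^2\le B\phi^2n/N$. The density of $F_x$ with respect to $N(0,I_n)$ is at least $e^{-\|x\|^2/2}$, and two such densities have inner product $\cosh\langle x,x'\rangle$. On the event just described, therefore,
\[
\chi^2(F_{x_\phi},F_{x_0})\le e^{\|x_0\|^2/2}\sum_{i\ge1}\frac{\|x_\phi^{\otimes2i}-x_0^{\otimes2i}\|^2}{(2i)!}\le B\phi^2\frac{n^2}{N^2}.
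\]
Here we used $\|x^{\otimes i}-x'^{\otimes i}\|\le i\max\{\|x\|,\|x'\|\}^{i-1}\|x-x'\|$. The conditional divergence between the two laws of the data is thus at most $B\phi^2n^2/N$.

Take $\phi$ to be a small constant multiple of $\min\{1,\sqrt N/n\}$. By Pinsker's inequality, the laws of $\bX$ at the angles $0$ and $\phi$ are eventually within $1/2$ in total variation. Since $\sqrt L$ satisfies the triangle inequality, Le Cam's two point bound gives $R_\nu^*\ge\phi^2/B$.

\subsection{Risk of the three stage scheme}\label{subsec:upper}

We use the linear version under condition (i). Otherwise we use the quadratic version and assume that $N/n^2\to0$. This holds under (ii), and the upper bound in Theorem \ref{th:nuisance} is trivial when $N/n^2$ stays away from zero.

Take $k$ from Lemma \ref{lem:approx}. Choose $k_1\ge2k$ with $H(k_1)=o(n)$. In the linear version we also require $\|\theta_\mu\|_{(k_1)}\to1$ uniformly for $\mu<\nu$, which is possible by Lemma \ref{lem:approx} applied to $\mu$. Choose $k_2$ with $k_2/k_1\to\infty$ and $H(k_2)=o(n)$. Let $\zeta\ge\max\{\sqrt\delta,\sqrt\sigma\}$ tend to zero slowly enough to dominate the deterministic $o(1)$ bounds in the analysis of Stage 1 below. Fix $\eps_0>0$, and take $f$ from Lemma \ref{lem:scalar}(c) with $\eta^q$ replaced by $(1+\eps_0)\eta^q$. Its Lipschitz constant $\Lambda$ does not depend on $\eps$.

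Write $\theta=\theta_\nu$, $A=\Sigma-I$ and $D=A-\lambda I$. Put $T=P_WD$ in the linear version and $T=P_WD^2$ in the quadratic version.

\begin{lemma}\label{lem:wishart}
Let $\bX$ contain $m$ observations, and let $E=m^{-1}\bX\bX^T-\Sigma$. Let $u$ be a fixed unit vector, $w=\bX^Tu$ and $a_u=u^T\Sigma u$. Then $\|w\|^2/a_u\sim\chi_m^2$ and, on a possibly enlarged probability space,
\[
\bX w/\|w\|=\|w\|a_u^{-1}\Sigma u+z+e_0,
\]
where $z\sim N(0,I_N)$, $\E\|e_0\|^2\le B$, and $(z,e_0)$ is independent of $w$. For any integer $j\ge1$ and any fixed $W$ of dimension at most $M$,
\[
\E\|Eu\|_{(j)}^2\le BH(j)/m,\qquad\E\|P_WEu\|^2\le B/m.
\]
If $H(j)+\log m\le m$, then with probability at least $1-2m^{-2}$ every principal submatrix of $E$ of order at most $j$ has norm at most $B\sqrt{(H(j)+\log m)/m}$.
\end{lemma}

\subsubsection*{Analysis of Stage 1}

By Lemma \ref{lem:wishart}, outside an event of probability $O(n^{-2})$, all principal submatrices of $\bS_1-\Sigma$ of order at most $(M+2)k_2$ have norm $o(1)$. We assume that this is so.

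Consider the candidate $J$ formed by the $k_2$ largest coordinates of each $\theta_\mu$, with $W$ spanned by the restrictions of the $\theta_\mu$ to $J$. The coordinates of $\theta_\mu$ outside $J$ have magnitude at most $k_2^{-1/2}$. Hence every $x$ in the supremum of step $1^o$ has $x^TAx\le M\lambda_1k_1/k_2$. For the selected pair $(J,W)$, it follows that $x^TAx=o(1)$ uniformly over the corresponding $x$.

If $d$ is $k_1$-sparse, then $P_W^\perp d$ has at most $k_1$ nonzero entries outside $J$. Since $\|Ax\|^2\le\lambda_1x^TAx$, we obtain
\begin{equation}\label{eq:P1}
\|AP_W^\perp d\|\le\zeta\|d\|,\qquad\|(\widehat D_1-D)d\|_{(2k)}\le\zeta\|d\|\qquad\text{for all $k_1$-sparse }d.
\end{equation}
If $\|\theta_\mu\|_{(k_1)}\to1$, the same argument gives $\lambda_\mu\|P_W^\perp\theta_\mu\|^2=\theta_\mu^TAP_W^\perp\theta_\mu=o(1)$. Thus
\begin{equation}\label{eq:P2}
\|P_W^\perp\theta_\mu\|\le\zeta\quad\text{for $\mu=\nu$, and for all $\mu\le\nu$ in the linear version.}
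\end{equation}

\subsubsection*{Analysis of Stage 2}

Our aim is to show that $\operatorname{err}(\widehat u)=\min_\pm\|A\widehat u\pm\lambda\theta\|$ satisfies
\begin{equation}\label{eq:pilot}
\E\operatorname{err}(\widehat u)^2\le B\eps\delta+o(\delta)+O(\sigma^2).
\end{equation}
Let $u^*$ be the normalized restriction of $\theta$ to its $k$ largest coordinates. Then $\|u^*-\theta\|^2\le2\eps\delta$.

We first prove two deterministic inequalities. Write $|x|_\theta=\|x-\langle x,\theta\rangle\theta\|$. The kernel of $D$ is spanned by $\theta$, and its other eigenvalues are bounded away from zero. For $x\in W$,
\begin{equation}\label{eq:gap}
|x|_\theta^2\le B\|x\|(\|Tx\|+\zeta\|x\|).
\end{equation}
In the quadratic version this follows from $\|Dx\|^2=\langle x,Tx\rangle$. In the linear version, let $P$ project onto the span of $\theta_1,\ldots,\theta_{\nu-1}$, which is the positive eigenspace of $D$. Then $|x|_\theta^2\le B\langle(2P-I)x,Dx\rangle$. Now use $\langle x,Dx\rangle=\langle x,Tx\rangle$, and $\|PDx\|\le\|Tx\|+B\zeta\|x\|$, which follows from (\ref{eq:P2}).

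Let $u$ be a $k$-sparse unit vector with $\langle u,u^*\rangle\ge0$. Put $d=u-u^*$, $x=P_Wd$ and $d_\perp=d-x$. By (\ref{eq:P1}), $\|Td_\perp\|\le B\zeta\|d\|$. We therefore have
\begin{align}
|x|_\theta^2&\le B\|x\|(\|Td\|+\zeta\|d\|),\label{eq:d1}\\
\lambda\|d_\perp\|^2=\langle d,Ad_\perp+Dx-Dd\rangle&\le\|d\|\big(\zeta\|d\|+B|x|_\theta+\|Dd\|_{(2k)}\big),\label{eq:d2}\\
|\langle x,\theta\rangle|&\le\tfrac12\|d\|^2+B\zeta\|d\|.\label{eq:d3}
\end{align}
The first line uses (\ref{eq:gap}). The last uses (\ref{eq:P2}) and $\langle d,u^*\rangle=-\|d\|^2/2$.

For $d\ne0$, put $\chi=\zeta+(\|Td\|+\|Dd\|_{(2k)})/\|d\|$. Note that $\|d\|^2=|x|_\theta^2+\|d_\perp\|^2+\langle x,\theta\rangle^2$ and $\|d\|^2\le2$. If $\chi\le1$, then (\ref{eq:d1})--(\ref{eq:d3}) give $1\le\frac12+B\sqrt\chi$. So $\chi$ is bounded away from zero. Also, (\ref{eq:d1}) and (\ref{eq:d3}) bound $\|x\|$, while (\ref{eq:P1}) bounds $\|Ad_\perp\|$. For large $n$ we conclude that
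\begin{equation}\label{eq:coercive}
\|d\|\le B(\|Td\|+\|Dd\|_{(2k)}),\qquad\|Ad\|\le B(\|Td\|+\zeta\|d\|+\|d\|^2).
\end{equation}

Next we control $\widehat T-T$, conditionally on the first batch. For fixed $x$, Lemma \ref{lem:wishart} gives $\E\|(\widehat T-T)x\|^2=O(\sigma^2)\|x\|^2$. In the quadratic version this uses
\[
\widehat T-T=P_W(\widehat D_3-D)\widehat D_2+P_WD(\widehat D_2-D),\qquad\E\|\widehat D_2x\|^2=O(1+N/n)\|x\|^2.
\]
The coordinates of $(\widehat T-T)x$ in an orthonormal basis of $W$ are polynomials of degree at most four in Gaussian variables. By Gaussian hypercontractivity, their $L^{2M+6}$ norms are bounded by a constant times their $L^2$ norms. Recall that $\zeta\ge\sqrt\sigma$ and $|\mathcal U|=O(\sigma^{-M})$. By Markov's inequality and a union bound, outside an event of probability $O(\sigma^3)$,
\begin{equation}\label{eq:That}
\|(\widehat T-T)x\|\le\zeta\|x\|\quad\text{for }x=u^*\text{ and for all }x=\pm u-u^*,\ u\in\mathcal U.
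\end{equation}
We assume this too. For $u\in\pm\mathcal U$ with $\langle u,u^*\rangle\ge0$, combining (\ref{eq:P1}), (\ref{eq:coercive}) and (\ref{eq:That}) gives
\begin{equation}\label{eq:Psi}
\|d\|\le B\Psi(d)/\sqrt\zeta,\qquad\|Ad\|\le B\big(\Psi(d)+\Psi(d)^2/\zeta\big).
\end{equation}

Put $\Xi=\sigma+\Psi(u^*)$. By (\ref{eq:P1}) and (\ref{eq:That}), $\Xi\le B\zeta$. Let $u'\in\mathcal U$ come from a ball containing $P_Wu^*$, and put $d'=u'-u^*$. Since $\|P_Wd'\|\le\sigma$ and $\|P_W^\perp u^*\|=o(1)$, we have $\langle u',u^*\rangle>0$. Moreover,
\[
\|\widehat Td'\|\le B\sigma+B\zeta\|d'\|,\qquad\|\widehat D_1d'\|_{(2k)}\le2\|\widehat D_1u^*\|_{(2k)}.
\]
With (\ref{eq:Psi}), these give $\Psi(d')\le B\Xi+B\sqrt\zeta\,\Psi(d')$, and hence $\Psi(d')\le B\Xi$. As $\Psi$ is a seminorm, $\Psi(\widehat u)\le\Psi(u')\le B\Xi$. Apply (\ref{eq:Psi}) to whichever of $\pm\widehat u$ has nonnegative inner product with $u^*$. Since $\Xi\le B\zeta$, we get
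\[
\operatorname{err}(\widehat u)\le B\Xi+B\sqrt{\eps\delta}.
\]
Finally, $\|Du^*\|^2\le B\eps\delta$, so Lemma \ref{lem:wishart} gives $\E\Xi^2\le B\eps\delta+O(\sigma^2)+O(\zeta H(2k)/n)$. The excluded events have probability $o(\sigma^2)$, and $\operatorname{err}(\widehat u)\le2\lambda_1$ always. This proves (\ref{eq:pilot}).

\subsubsection*{Analysis of Stage 3}

Condition on the three batches, write $u=\widehat u$, and choose the sign of $\theta$ so that $\operatorname{err}(u)=\|Au-\lambda\theta\|$. By Lemma \ref{lem:wishart},
\[
y=\lambda^{-1}Au+\lambda^{-1}(c-1)\Sigma u+\tau'(z+e_0),\qquad c=\sqrt{(1+\lambda)/n'}\,\|w\|/a_u.
\]
Since $a_u-1-\lambda=\langle u+\theta,Au-\lambda\theta\rangle$, we have $\E[(c-1)^2\mid u]\le B(\operatorname{err}(u)^2+1/n)$. Therefore
\begin{equation}\label{eq:sequence}
y=\theta+\tau'z+e,\qquad\E\|e\|^2\le B\eps\delta+o(\delta)+O(\sigma^2).
\end{equation}
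It follows that $\|\widetilde\theta-\theta\|\le R+\Lambda\|e\|$, where $R=\|\tau'f(\theta/\tau'+z)-\theta\|$.

Since $C\ge C_0$, there is a fixed $a>0$ with $C^qa^{2-q}\le\eps_0\bar C^q$. At most $a^{-2}$ coordinates of $\theta$ exceed $a$ in magnitude. The sum of their squares, and hence of their absolute $q$-th powers, is at least $1-C^qa^{2-q}$. So the absolute $q$-th powers of the other coordinates sum to at most $(1+\eps_0)\bar C^q$. Apply Lemma \ref{lem:scalar}(c) to the empirical law of the coordinates of $\theta/\tau'$, with the large coordinates replaced by zero. Using $\tau'\ge\tau$ and Lemmas \ref{lem:scalar}(b) and \ref{lem:approx}, we get
\[
\E R^2\le\tau'^2\big[(1+\eps_0)^2N\beta_q(\eta)+a^{-2}\sup r_f\big]\le\frac{(1+\eps_0)^2}{1-3\eps}\,\delta+o(\delta).
\]
As $R$ is a $\Lambda\tau'$-Lipschitz function of $z$, Gaussian concentration gives $\E R^4=O(\delta^2+n^{-2})=o(\delta)$.

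The squared sine $x$ of the angle between $\widehat\theta_\nu$ and $\theta$ is at most $\min\{1,\|\widetilde\theta-\theta\|^2\}$, and $L\le x+x^2$. Distinguishing which of $R$ and $\Lambda\|e\|$ is larger, we find
\[
L(\widehat\theta_\nu,\theta)\le(R+\Lambda\|e\|)^2+16R^4+4\Lambda^2\|e\|^2.
\]
By (\ref{eq:sequence}) the risk is $O(\delta+\sigma^2)$, which completes the proof of Theorem \ref{th:nuisance}. Under (i) or (ii) we have $\sigma^2=o(\delta)$. Letting $n\to\infty$, then $\eps\to0$, and then $\eps_0\to0$ completes the proof of Theorem \ref{th:sharp}.

\subsection{Proof of Theorem \ref{th:profile}}

Let $\theta$ be uniform on $\mathcal O(\vartheta)$, and add an auxiliary observation $Y_\gamma=\sqrt\gamma\,\theta+z$. Let $m$ and $V$ be the posterior mean and covariance of $\theta$ given $(X_1,\ldots,X_t,Y_\gamma)$. Put
\[
\bar s(t,\gamma)=\E\|m\|^2,\qquad\Delta(t,\gamma)=\E\|V\|_F+\E\big|\|m\|^2-\bar s(t,\gamma)\big|.
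\]
The function $\bar s$ takes values in $[0,1]$ and is nondecreasing in both arguments. Let $F(t,\gamma)$ be the divergence of the law of $(X_1,\ldots,X_t,Y_\gamma)$ from the standard normal law. Then $2F=tG(1)+\gamma-2I(\theta;X_1,\ldots,X_t,Y_\gamma)$, and (\ref{eq:immse}) gives
\begin{equation}\label{eq:Fprime}
2\,\partial_\gamma F(t,\gamma)=\bar s(t,\gamma).
\end{equation}

The next three lemmas hold uniformly in $N$ and $\vartheta$. The second part of the first one is a simple instance of the approximate independence of permutation mixtures; see \citet{HN24} for that topic.

\begin{lemma}\label{lem:round}
Let $P_\bX$ be the law of $\bX$, and let $\widehat P_\bX$ be its law under the prior $\widehat\Pi$. Then $K(P_\bX,\widehat P_\bX)=o(n)$. Moreover, locally uniformly in $x\ge0$,
\[
\frac2nF(0,nx)=\int_0^x\big(1-N\mmse(\pi_\vartheta,ny)\big)dy+o(1).
\]
\end{lemma}

\begin{lemma}\label{lem:step}
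There is a concave increasing function $\psi$, depending only on $\lambda$ and with $\psi(0+)=0$, such that
\[
\big|2F(t+1,\gamma)-2F(t,\gamma)-G(\bar s(t,\gamma))\big|\le\psi(\Delta(t,\gamma)).
\]
\end{lemma}

\begin{lemma}\label{lem:regular}
For each fixed $a$, $\max_{t\le n}\int_0^{an}\Delta(t,\gamma)d\gamma=O(n^{5/6})$.
\end{lemma}

\subsubsection*{The limit of $F$}

Let $\vartheta$ have profile $Q$, and let $t_n\le n$ satisfy $t_n/n\to\alpha\in(0,1]$. We claim that for $x\ge0$,
\begin{equation}\label{eq:hopf}
\frac2nF(t_n,nx)\to\Phi_\alpha(x):=\max_{0\le r\le1}\Big\{xr+\alpha G(r)-\int_0^r\Gamma\Big\}.
\end{equation}
The argument is a version of the adaptive interpolation of \citet{BM19a} that removes one observation at a time. Formulas of this shape for other models appear in \citet{CMX22}. What matters here is that no error term depends on $N$ or on the sparsity of $\vartheta$.

By Lemma \ref{lem:round}, locally uniformly in $x$,
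\begin{equation}\label{eq:initial}
\frac2nF(0,nx)\to\int_0^xQ=\int_0^1(x-\Gamma(r))_+dr=\max_{0\le r\le1}\Big\{xr-\int_0^r\Gamma\Big\}.
\end{equation}
Fix $\eps>0$, and let $\gamma$ be uniform on $[nx,n(x+\eps)]$. Define $\gamma_{t_n}=\gamma$ and, going backwards in $t$,
\[
s_t=\bar s(t,\gamma_{t+1}),\qquad\gamma_t=\gamma_{t+1}+g(r_t).
\]
Here either $r_t=s_t$ for all $t$, or $r_t=r_*$ for all $t$, with a fixed $r_*\in[0,1]$. In both cases, induction shows that $\gamma_t-\gamma$ is a nondecreasing function of $\gamma$. Hence $\gamma_t$ has a density bounded by $1/(\eps n)$. It is supported in $[0,n(x+\eps+h)]$, where $h=g(1)$.

By Lemma \ref{lem:step} and (\ref{eq:Fprime}),
\begin{gather*}
2F(t+1,\gamma_{t+1})-2F(t,\gamma_t)=G(s_t)-g(r_t)s_t+e_t,\\
|e_t|\le\psi(\Delta(t,\gamma_{t+1}))+h\big[\bar s(t,\gamma_{t+1}+h)-\bar s(t,\gamma_{t+1})\big].
\end{gather*}
The bracket has mean at most $h/(\eps n)$. The first term has mean $o(1)$, uniformly in $t$, by the density bound, Lemma \ref{lem:regular} and Jensen's inequality. Sum over $t$ and use (\ref{eq:initial}). Up to an error tending to zero in $L^1$,
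\[
\frac2nF(t_n,\gamma)=\max_{0\le r\le1}\Big\{\frac\gamma nr-\int_0^r\Gamma+\frac1n\sum_{t<t_n}\big[G(s_t)+g(r_t)(r-s_t)\big]\Big\}.
\]
Now $G$ is convex with derivative $g$. If $r_t=s_t$, each summand is at most $G(r)$. If $r_t=r_*$, each summand is at least $G(r_*)$ at $r=r_*$. These two choices give matching upper and lower bounds. Since $F$ is Lipschitz in $\gamma$, letting $\eps\to0$ proves (\ref{eq:hopf}).

\subsubsection*{Proof of part (a)}

Every estimator satisfies, for every $\gamma$,
\[
\E\langle\widehat\theta,\theta\rangle^2=\E\,\widehat\theta^T(mm^T+V)\widehat\theta\le\bar s(n,\gamma)+\Delta(n,\gamma).
\]
Average over $\gamma\in[0,nx]$. By (\ref{eq:Fprime}), (\ref{eq:hopf}) and Lemma \ref{lem:regular},
\[
\limsup\E\langle\widehat\theta,\theta\rangle^2\le\frac{\Phi_1(x)-\Phi_1(0)}x\le r_x,
\]
where $r_x$ attains the maximum in $\Phi_1(x)$. By upper semicontinuity, every limit point of $r_x$ as $x\to0$ attains the maximum in $\Phi_1(0)$, and so is at most $s(Q,1)$. The Cauchy--Schwarz inequality now gives (a).

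\subsubsection*{Proof of part (b)}

The estimator $\widehat\theta_\alpha$ is equivariant in law under signed permutations. Its risk at $\vartheta$ therefore equals its risk under the uniform prior on $\mathcal O(\vartheta)$. Fix $x>0$, and let $\gamma\in[nx,2nx]$. Let $P_t$ be the law of $X_{t+1}$ given $(X_1,\ldots,X_t,Y_\gamma)$ under that prior. Let $\widehat P_t$ be its law given $(X_1,\ldots,X_t)$ under $\widehat\Pi$. Following the use of predictive distributions in \citet{YB99}, we apply the chain rule, together with Lemma \ref{lem:round} and $I(\bX;Y_\gamma)\le I(\theta;Y_\gamma)\le\gamma/2$:
\begin{equation}\label{eq:chain}
\sum_{t<n}\E K(P_t,\widehat P_t)=I(\bX;Y_\gamma)+K(P_\bX,\widehat P_\bX)\le nx+o(n).
\end{equation}

The second moment matrices of $P_t$ and $\widehat P_t$ are $I+\lambda(mm^T+V)$ and $I+\lambda\widehat A_t$. Under both laws, $\langle u,X_{t+1}\rangle$ has fourth moment at most $3(1+\lambda)^2$ for every unit $u$. By the Cauchy--Schwarz inequality, its two second moments differ by at most $B$ times the Hellinger distance. The square of that distance is at most the divergence, so
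\[
d_t:=\|mm^T+V-\widehat A_t\|\le BK(P_t,\widehat P_t)^{1/2}.
\]
Since $\widehat\theta_\alpha$ is a leading eigenvector of $\widehat A_t$, we have $\langle\widehat\theta_\alpha,m\rangle^2\ge\|m\|^2-\|V\|_F-2d_t$. Thus, given $t$,
\[
\E|\langle\widehat\theta_\alpha,\theta\rangle|\ge\E|\langle\widehat\theta_\alpha,m\rangle|\ge\bar s(t,\gamma)^{1/2}-\Delta(t,\gamma)^{1/2}-B\big(\E K(P_t,\widehat P_t)\big)^{1/4}.
\]
For $t\ge t_n=\lceil\alpha n\rceil$, monotonicity and (\ref{eq:hopf}) give
\[
\bar s(t,\gamma)\ge\frac{2F(t_n,nx)-2F(t_n,0)}{nx}\to\frac{\Phi_\alpha(x)-\Phi_\alpha(0)}x\ge s(Q,\alpha).
\]
Averaging over $t$ and $\gamma$, and using Lemma \ref{lem:regular} and (\ref{eq:chain}), we obtain
\[
\liminf\E|\langle\widehat\theta_\alpha,\theta\rangle|\ge s(Q,\alpha)^{1/2}-B\big(x/(1-\alpha)\big)^{1/4}.
\]
The estimator does not depend on $x$, so we may let $x\to0$.

\subsection{Proofs of Theorems \ref{th:critical} and \ref{th:boundary}}

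The ball $\Theta_q(C)$ is a union of orbits. For a lower bound, we apply Theorem \ref{th:profile}(a) to a suitable sequence in it. For an upper bound, we take a sequence $\vartheta$ that is asymptotically worst for $\widehat\theta_\alpha$, pass to a subsequence with a profile, and apply Theorem \ref{th:profile}(b). It remains to identify the possible profiles.

\begin{lemma}\label{lem:levels}
Let $N/n\to\infty$. Let $\omega_n$ be the probability measure that puts mass $\vartheta_j^2$ at the point $2\ell/(n\vartheta_j^2)$ for each nonzero coordinate $\vartheta_j$. If $\omega_n\to\omega$ weakly on $[0,\infty]$, then $\vartheta$ has profile $Q(x)=\omega[0,x]$.
\end{lemma}

\subsubsection*{Proof of Theorem \ref{th:critical}}

If $\kappa=\infty$, take $\vartheta$ with $\lfloor\min\{N,C^{q/p}\}\rfloor$ equal nonzero coordinates. Then $\omega$ is concentrated at infinity, so $Q=0$ and $s(Q,1)=0$. Hence $R_1^*\to2$. From now on let $\kappa<\infty$, so that $\ell=o(n)$.

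For the upper bound, let $\vartheta\in\Theta_q(C)$, and pass to a subsequence along which $\omega_n\to\omega$. The function $\Gamma$ is the quantile function of $\omega$. Therefore
\[
\int_0^1\Gamma^p=\int x^pd\omega\le\liminf\int x^pd\omega_n=\liminf\,(2\ell/n)^p\sum_j|\vartheta_j|^q\le\kappa.
\]
Let $s=s(Q,\alpha)$. As $s$ maximizes (\ref{eq:potential}), we have $\int_s^r(\alpha g-\Gamma)\le0$ for all $r\ge s$. For $\eps>0$ and $s\le r<1$, concavity gives
\[
\int_s^r\big[(\alpha g+\eps)^p-(\Gamma+\eps)^p\big]\le p\int_s^r(\Gamma+\eps)^{p-1}(\alpha g-\Gamma)\le0.
\]
The last step is the second mean value theorem, applied with the positive nonincreasing weight $(\Gamma+\eps)^{p-1}$. Letting $\eps\to0$ and $r\to1$ yields $\int_s^1g^p\le\kappa\alpha^{-p}$, that is, $s\ge s_{\kappa\alpha^{-p}}$. Letting $\alpha\to1$ gives $\limsup R_1^*\le\varrho(s_\kappa)$.

For the lower bound, fix $s'\in(s_\kappa,1)$, so that $\int_{s'}^1g^p<\kappa$. Choose a partition $s'=r_0<\ldots<r_J=1$ and numbers $x_1<\ldots<x_J$ with
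\[
x_i>g(r_i),\qquad\sum_i(r_i-r_{i-1})x_i^p<\kappa.
\]
For each $i$, give $\vartheta$ exactly $\lfloor(r_i-r_{i-1})nx_i/(2\ell)\rfloor$ coordinates equal to $(2\ell/(nx_i))^{1/2}$. Add one more coordinate to make $\|\vartheta\|=1$. This uses $o(N)$ coordinates, and for large $n$,
\[
\sum_j|\vartheta_j|^q\le1+(n/2\ell)^p\sum_i(r_i-r_{i-1})x_i^p\le C^q.
\]
Since $\ell=o(n)$, the limit $\omega$ has mass $s'$ at zero and mass $r_i-r_{i-1}$ at $x_i$. Thus $\Gamma>g$ on $(s',1]$, and so $s(Q,1)\le s'$. Letting $s'\to s_\kappa$ finishes the proof.

\subsubsection*{Proof of Theorem \ref{th:boundary}}

We show that every sequence in $\Theta_q(C)$ has a subsequence with profile $Q(\cdot/c)$ for some $Q\in\mathcal Q$, and that every such profile is attained by a sequence in $\Theta_q(C)$. Since $s(Q(\cdot/c),\alpha)=s(Q,\alpha/c)$, the theorem then follows on letting $\alpha\to1$.

In case (a), the laws $\pi_{\sqrt N\vartheta}$ have second moment one, and $q$-th absolute moment at most $b_0+o(1)$. They are tight, and any weak limit $\pi$ satisfies the stated constraints. By Lemma \ref{lem:scalar}(a),
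\[
N\mmse(\pi_\vartheta,nx)=\mmse(\pi_{\sqrt N\vartheta},nx/N)\to\mmse(\pi,x/c).
\]
Conversely, given an admissible $\pi$, let $\chi$ be the quantile function of $|b|$. Put $\vartheta_j=a_nN^{-1/2}\chi(j/N)$ for $j<N$, where $a_n^q=\min\{1,\bar C^q/(b_0N^p)\}\to1$. As $\chi$ is nondecreasing, $\sum_{j<N}\vartheta_j^2\le1$ and $\sum_{j<N}\vartheta_j^q\le\bar C^q$. Choose $\vartheta_N$ to make $\|\vartheta\|=1$. Then $\vartheta\in\Theta_q(C)$ and $\pi_{\sqrt N\vartheta}\to\pi$.

In case (b), sort the coordinates by magnitude. Since $C$ is bounded, a subsequence of $(\vartheta_j^2)_j$ converges in $l_1$ to an admissible $w$. As $2\ell/n\to c$, Lemma \ref{lem:levels} gives the required profile. Conversely, let $w$ be admissible. Moving mass from later coordinates to $w_1$ strictly decreases $\sum w_j^{q/2}$. Since also $C_\infty>1$, $w$ is an $l_1$ limit of finitely supported sequences that satisfy the constraint strictly. A diagonal choice gives $\vartheta\in\Theta_q(C)$ with $(\vartheta_j^2)_j\to w$.

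\section{Proofs of the lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:scalar}}

For (a), we may rescale so that $\gamma_n=\gamma=1$. Let $\varphi$ be the standard normal density and $F_n=\pi_n*\varphi$. With $y=b+z$,
\[
\mmse(\pi_n,1)=1-\E(\E[z|y])^2=1-\int F_n'^2/F_n.
\]
The integrand converges pointwise. It is bounded by $\int(y-b)^2\varphi(y-b)d\pi_n(b)$, which has integral one and converges pointwise to a function with integral one. Generalized dominated convergence gives (a).

The Bayes error is concave in $\pi$. Mixing with a point mass at zero therefore shows that $\beta_q(\eta)/\eta^q$ is nonincreasing. Clearly $\beta_q$ is nondecreasing, so it is continuous. The rule $f(y)=y$ and Gaussian priors show that $\beta_q\le1$ and $\beta_q(\eta)\to1$ as $\eta\to\infty$. The same rule gives (c) when $\lim\eta=\infty$.

Suppose that $0<\lim\eta<\infty$, and fix $\eta'$ slightly larger than the limit. The laws with $\int|b|^qd\pi\le\eta'^q$ form a convex and weakly compact set. Consider the rules $f$ for which $f(y)-y$ is smooth with compact support. They are Lipschitz, with bounded continuous risk, and they form a convex set. By density in $L^2$, the infimum of $\int r_fd\pi$ over these rules is $\mmse(\pi,1)$. The integral is convex in $f$, and affine and continuous in $\pi$. So the minimax theorem \citep{Fan53} allows us to exchange the infimum over $f$ and the supremum over $\pi$, which gives (c). Whenever $\lim\eta>0$, part (d) follows by truncating and slightly shrinking a nearly least favorable prior, and then applying (a).

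Finally let $\eta\to0$, and put $t=(2\log\eta^{-q})^{1/2}$. Soft thresholding at $t$ is $1$-Lipschitz, and its risk satisfies \citep{DJ94b}
\[
r_f(b)\le e^{-t^2/2}+\min\{b^2,1+t^2\}\le\eta^q+|b|^q(1+t^2)^p.
\]
Its integrated risk is thus at most $(1+o(1))\eta^qt^{2p}$. In the other direction, put mass $w=(1-\eps)\eta^qa^{-q}$ at $a=(1-2\eps)t$, and the rest at zero. Suppose that $b=a$ and $\gamma=(1+\eps)^2$. With probability tending to one, the observation satisfies $|y|\le(1-\eps/2)t$. The posterior odds of $a$ are then at most $we^{y^2/2}/(1-w)\to0$. Hence the Bayes error is at least
\[
(1-o(1))wa^2=(1-o(1))(1-\eps)(1-2\eps)^{2p}\eta^qt^{2p}.
\]
As $\eps$ is arbitrary, these two bounds prove (\ref{eq:beta}) and the remaining cases of (c) and (d).

\subsection{Proof of Lemma \ref{lem:approx}}

If $\lim\eta>0$, then $n\delta\asymp N$, and we take $k=N$. Otherwise (\ref{eq:beta}) gives
\[
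\delta\asymp k_0\tau^2\log\eta^{-q}=\bar C^2k_0^{1-2/q}.
\]
Since $\bar C$ is bounded below and $\delta\to0$, we get $k_0\to\infty$. Also $H(k_0)\asymp n\delta$. For $\theta\in\Theta_q(C)$, the coordinates beyond the $k$ largest have magnitude at most $Ck^{-1/q}$. Hence $1-\|\theta\|_{(k)}^2\le C^2k^{1-2/q}$. As $C\le B\bar C$, we can take $k=\lceil ak_0\rceil$ with a large constant $a$.

\subsection{Proof of Lemma \ref{lem:wishart}}

Given $w$, the $X_i$ are independent and normal, with means $w_i\Sigma u/a_u$ and covariance $\Sigma'=\Sigma-\Sigma uu^T\Sigma/a_u$. This gives the representation, with $e_0=(\Sigma'^{1/2}-I)z$. The matrix $\Sigma'^{1/2}-I$ has bounded norm and rank at most $M+1$, so $\E\|e_0\|^2\le B$. It follows that
\[
Eu=\Big(\frac{\|w\|^2}{ma_u}-1\Big)\Sigma u+\frac{\|w\|}m(z+e_0).
\]
The moment bounds follow from $\E\|P_Wz\|^2\le M$ and $\E\|z\|_{(j)}^2\le BH(j)$. The latter is a consequence of Jensen's inequality and $\E\exp(\|z\|_{(j)}^2/4)\le\binom Nj2^{j/2}$, for $j\le N$.

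The singular values of a $j\times m$ standard normal matrix, $j\le m$, lie within $\sqrt j+x$ of $\sqrt m$ with probability at least $1-2e^{-x^2/2}$ \citep{DS01}. Take $x^2=2H(j)+4\log m$, and use a union bound over the at most $e^{H(j)}$ index sets of size $\min\{j,N\}$. This gives the last assertion.

\subsection{Proof of Lemma \ref{lem:round}}

The nonzero magnitudes of $\vartheta'$ lie in a fixed set of $J\le2+\sqrt n\log n$ values, and each occurs at most $n^2$ times. Hence $\log|\mathcal N|\le J\log(n^2+1)=o(n)$.

Let $P_Y$ and $P_Y'$ be the laws of $Y_\gamma$ under the uniform priors on $\mathcal O(\vartheta)$ and $\mathcal O(\vartheta')$. We claim that
\begin{equation}\label{eq:roundKL}
K(P_Y,P_Y')\le\frac\gamma{2n}+\frac{\gamma^2}{2n^2}.
\end{equation}
By convexity we may fix the permutation, and both laws are then products. A rounded coordinate contributes at most $\gamma(\vartheta_j-\vartheta_j')^2/2\le\gamma\vartheta_j^2/(2n)$. For a coordinate that was set to zero, the bound $K\le\log(1+\chi^2)$ gives a contribution of at most $\log\cosh(\gamma\vartheta_j^2)\le\gamma^2\vartheta_j^2/(2n^2)$. This proves (\ref{eq:roundKL}).

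Given $v_1$, the vector $\bX v_1/\|v_1\|$ is sufficient, and has the law of $Y_\gamma$ with $\gamma=\lambda\|v_1\|^2$. By (\ref{eq:roundKL}), the divergence between the laws of $\bX$ under the two orbit priors is $O(1)$. The second of these laws is at most $|\mathcal N|\widehat P_\bX$. This proves the first assertion.

Let $k_0$ be the number of zeros of $\vartheta'$, and let $k_1,\ldots,k_J$ be the multiplicities of the other magnitudes. The sequence $a(k)=k^ke^{-k}/k!$ is decreasing, with $a(0)=1$ and $a(k)\ge1/(e\sqrt k)$ for $k\ge1$. An independent sample of size $N$ from $\pi_{\vartheta'}$ falls in $\mathcal O(\vartheta')$ with probability
\[
a(N)^{-1}\prod_{i=0}^Ja(k_i)\ge(en)^{-J},
\]
and is then uniform on the orbit. So the law $R$ of $Y_\gamma$ under this product prior satisfies $R\ge(en)^{-J}P_Y'$. Let $I_1$ be the mutual information between one coordinate of $\theta$ and the same coordinate of $Y_\gamma$. The difference $NI_1-I(\theta;Y_\gamma)$ is the divergence of $P_Y$ from the product of its marginals, which is the smallest divergence of $P_Y$ from any product law. For $\gamma=O(n)$, therefore,
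\[
0\le NI_1-I(\theta;Y_\gamma)\le K(P_Y,R)\le J\log(en)+O(1)=o(n).
\]
Applying (\ref{eq:immse}) to $I_1$ gives the second assertion.

\subsection{Proof of Lemma \ref{lem:step}}

Let $P$ be the conditional law of $X_{t+1}$ given $(X_1,\ldots,X_t,Y_\gamma)$, and let $P^m=N(0,I+\lambda mm^T)$ and $P^0=N(0,I)$. By the chain rule, $F(t+1,\gamma)-F(t,\gamma)=\E K(P,P^0)$. The law $P$ has second moment matrix $I+\lambda(mm^T+V)$. Integrating $\log(dP^m/dP^0)$ against it gives
\[
2K(P,P^0)=G(\|m\|^2)+\frac{\lambda^2m^TVm}{1+\lambda\|m\|^2}+2K(P,P^m).
\]
The laws $P$ and $P^m$ are those of $\sqrt\lambda\,v\theta+z$ and $\sqrt\lambda\,vm+z$, where $v\sim N(0,1)$ and $\theta$ is drawn from the posterior. Let $\theta'$ be a second, independent draw, and put $R=\langle\theta-m,\theta'-m\rangle$. Then $|R|\le4$, and $R$ has posterior second moment $\|V\|_F^2$. Condition on $v$, and use $K\le\log(1+\chi^2)$ and $e^{aR}\le1+|R|e^{4a}$ for $a\ge0$. This gives
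\[
K(P,P^m)\le\E_v\log\E_{\theta,\theta'}e^{\lambda v^2R}\le\E_v\log\big(1+\|V\|_Fe^{4\lambda v^2}\big).
\]
Since $G$ is $\lambda^2$-Lipschitz on $[0,1]$, Jensen's inequality proves the lemma with
\[
\psi(x)=\lambda^2x+2\E_v\log(1+xe^{4\lambda v^2}).
\]
Dominated convergence shows that $\psi(0+)=0$.

\subsection{Proof of Lemma \ref{lem:regular}}

Fix $t$. Realize the auxiliary observations as $U_\gamma=\sqrt\gamma\,Y_\gamma=\gamma\theta+\mathcal B_\gamma$, where $\mathcal B$ is a Brownian motion in $\mathbb R^N$. The endpoint $U_\gamma$ is sufficient for the path up to $\gamma$. Let $\Pi$ be the uniform law on $\mathcal O(\vartheta)$, and put
\[
\mathcal L_\gamma=\log\int\exp\Big\{\frac\lambda{2(1+\lambda)}\sum_{i\le t}\langle u,X_i\rangle^2+\langle u,U_\gamma\rangle-\frac\gamma2\Big\}d\Pi(u).
\]
The innovation process $\mathcal W_\gamma=U_\gamma-\int_0^\gamma m_{\gamma'}d\gamma'$ is a Brownian motion in the filtration of the observations \citep[Chapter 7]{LS01}. It\^o's formula gives
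\begin{equation}\label{eq:ito}
dm_\gamma=V_\gamma\,d\mathcal W_\gamma,\qquad d\mathcal L_\gamma=\tfrac12\|m_\gamma\|^2d\gamma+\langle m_\gamma,d\mathcal W_\gamma\rangle.
\end{equation}
By the first identity, $\int_0^\infty\E\|V_\gamma\|_F^2d\gamma\le1$. Hence $\int_0^{an}\E\|V_\gamma\|_Fd\gamma=O(\sqrt n)$.

By symmetry, $\E[\mathcal L_\gamma\mid\theta]$ is constant on the orbit. The gradient of $\mathcal L_\gamma$ in $U_\gamma$ is $m_\gamma$, which has norm at most one. Its gradient in $X_i$ is $\lambda/(1+\lambda)$ times the posterior mean of $\langle\theta,X_i\rangle\theta$, and so has mean squared norm at most $\lambda^2/(1+\lambda)$. The Gaussian Poincar\'e inequality, applied given $\theta$, yields
\[
\operatorname{Var}\mathcal L_\gamma\le\lambda^2t+\gamma.
\]

Let $w=n^{2/3}$ and $Z=2(\mathcal L_{\gamma+w}-\mathcal L_\gamma)/w$. For $\gamma\le an$, it follows that $\E|Z-\E Z|=O(n^{-1/6})$. Put $d(\gamma)=\bar s(t,\gamma+w)-\bar s(t,\gamma)$. Since $m$ is a martingale, $\E\|m_{\gamma'}-m_\gamma\|^2\le d(\gamma)$ for $\gamma\le\gamma'\le\gamma+w$. The second identity in (\ref{eq:ito}) then gives
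\[
\E\big|Z-\|m_\gamma\|^2\big|\le2d(\gamma)^{1/2}+2w^{-1/2}.
\]
Consequently,
\[
\E\big|\|m_\gamma\|^2-\bar s(t,\gamma)\big|\le4d(\gamma)^{1/2}+O(n^{-1/6}).
\]
Since $\int_0^\infty d(\gamma)d\gamma\le w$, the Cauchy--Schwarz inequality completes the proof.

\subsection{Proof of Lemma \ref{lem:levels}}

Fix $x>0$ and $\eps\in(0,1)$, and put $b_j=\sqrt{nx}\,\vartheta_j$. Let $b$ be drawn uniformly from the $2N$ numbers $\pm b_j$, and let $y=b+z$. Then $\E b^2=xe^{-\ell}$ and
\[
N\mmse(\pi_\vartheta,nx)=\mmse(b\mid y)/\E b^2.
\]

Hard thresholding at $t=(1+\eps)\sqrt{2\ell}$ has risk $b^2\P(|y|\le t)+\E[z^2;|y|>t]$ at a given $b$. The first term is at most $b^2\mathbf 1\{|b|\le(1+\eps)t\}+o(1)b^2$. For $|b|\le1$, the second term is at most $\E[z^2;|z|>t-1]=o(e^{-\ell})$. For $|b|>1$ it is $o(1)b^2$, because it is $o(1)$ for $|b|\le t/2$ and never exceeds one. All these bounds are uniform in $b$. Thus
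\[
N\mmse(\pi_\vartheta,nx)\le\omega_n[x(1+\eps)^{-4},\infty]+o(1).
\]

For the reverse bound, let $t=(1-\eps)\sqrt{2\ell}$. By symmetry the posterior mean is $\widehat b=A_1(y)/A_0(y)$, and the density of $y$ is $A_0\varphi$, where
\[
A_0(y)=\E_b\big[\cosh(by)e^{-b^2/2}\big],\qquad A_1(y)=\E_b\big[b\sinh(by)e^{-b^2/2}\big].
\]
For large $n$ we have $A_0\ge1/2$. Also $|A_1(y)|\le|y|e^{y^2/2}\E b^2$, since $|\sinh u|\le|u|e^{|u|}$. Therefore
\[
\E[\widehat b^2;|y|\le t]\le4t^3e^{t^2/2}(\E b^2)^2=o(\E b^2).
\]
As $\mmse(b\mid y)\ge\E[b^2;|y|\le t]-\E[\widehat b^2;|y|\le t]$, we obtain
\[
N\mmse(\pi_\vartheta,nx)\ge\omega_n[x(1-\eps)^{-4},\infty]-o(1).
\]
Letting $n\to\infty$ and then $\eps\to0$ proves convergence at every $x$ that is not an atom of $\omega$.

\end{document}
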